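\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}
\newtheorem*{theoremmain}{Theorem \ref{T:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\square$ (claim)}}{\end{proof}}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\val}{val}
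\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title[The Structure of Generically Stable Groups in ACVF]{On the Structure of Generically Stable Groups in ACVF of Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every connected generically stable group interpretable in an algebraically closed valued field, of any characteristic, has a definable nilpotent normal subgroup modulo which it is a finite central extension of a subquotient of an algebraic group. The nilpotent part is built from finitely many subgroups of vector groups over the residue field and over quotients of the valuation ring. For these groups and all their definable subgroups, this solves a problem of Hrushovski and Rideau-Kikuchi.

We also prove an analogue of Ado's theorem: every such group has a definable linear representation with solvable kernel.
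\end{abstract}

\maketitle

\section{Introduction}
A group interpretable in an algebraically closed field is algebraic. In ACVF, the theory of non-trivially valued algebraically closed fields, this fails twice over. The valuation ring $\OO$ gives new subgroups of algebraic groups, and its ideals $\alpha\OO=\{x:\val(x)\geq\alpha\}$ give quotients that live in the imaginary sorts. The approach of Hrushovski and Rideau-Kikuchi \cite{HRK} is to take the generically stable groups as building blocks and to relate these to algebraic geometry.

This works well in the valued field sort. Generically stable subgroups of affine algebraic groups come from group schemes over $\OO$ \cite[Theorem 6.11]{HRK}, and Halevi \cite{Hal,Hal2} studied the corresponding schemes and the non-affine case. Moreover, a connected generically stable group maps to an algebraic group with a \emph{boundedly imaginary} kernel \cite[Corollary 6.4]{HRK}. These results give no information on that kernel, which may be the whole group, as it is for $\SL_n(\OO/\alpha\OO)$. Halevi raises the problem of classifying boundedly imaginary groups in \cite[Section 5]{Hal}. The introduction of \cite{HRK} asks whether every definable group has a finite series of definable normal subgroups whose factors embed in homomorphic images of algebraic groups. As examples such as $\SL_n(\OO/\alpha\OO)$ require, we read this as allowing passage to a definable subgroup first.

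Accordingly, an \emph{algebraic subquotient} is a group definably isomorphic to $H/B$, where $B\trianglelefteq H$ are definable subgroups of an algebraic group over the valued field $\K$. A \emph{standard ring} is a finite product of rings, each of which is $\K$, the residue field $k$, or some $\OO/\alpha\OO$. Throughout, definable groups may live in any imaginary sort, and there is no restriction on the characteristic of $\K$ or $k$.

\begin{theoremmain}
Let $G$ be a connected generically stable definable group. There are definable normal subgroups
$1=U_t\leq\dots\leq U_0=U\leq U'$ of $G$ such that:
\begin{enumerate}
\item $G/U'$ is an algebraic subquotient, and $U'/U$ is finite and central in $G/U$;
\item $[U,U_i]\subseteq U_{i+1}$ for $i<t$, so $U$ is nilpotent;
\item each $U_i/U_{i+1}$ embeds definably in a group $k^m$ or $(\OO/\alpha\OO)^m$;
\item there are a standard ring $R$ and a definable homomorphism $\sigma:G\to\GL_n(R)$ with $[\ker\sigma,G]\subseteq U'$. In particular $\ker\sigma$ is solvable.
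\end{enumerate}
\end{theoremmain}

Thus the problem of \cite{HRK} has a positive answer for these groups and for all their definable subgroups and quotients, including the boundedly imaginary kernels above (Corollary \ref{C:tower}). We also deduce that if $G$ has no non-trivial definable abelian normal subgroup then it embeds in $\GL_n(\K)\times\GL_n(k)$ (Corollary \ref{C:semisimple}), and that the Tits alternative holds in $G$ (Corollary \ref{C:tits}). We do not treat arbitrary definable groups, and we do not prove that $G$ itself is an algebraic subquotient.

The closest earlier work on imaginary groups is that of Halevi, Hasson and Peterzil \cite{HHP1,HHP2}. They attach infinitesimal subgroups to interpretable groups and use them to show that definably semisimple groups are essentially linear. For ACVF their setting is residue characteristic zero. In positive characteristic, Gismatullin, Halupczok and Macpherson \cite{GHM} treat definably simple groups that are already given inside a linear algebraic group.

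The main difficulty is in positive residue characteristic, where definable functions are not controlled by derivatives. For instance, if $\K$ has characteristic $\ell>0$ then Frobenius identifies $\OO/\alpha\OO$ with $\OO/\ell\alpha\OO$, and $z\mapsto z^\ell-z$ is an automorphism of $\K/\OO$ whose inverse involves arbitrarily high $\ell$-th roots. In this setting there are even $C$-minimal groups that are not abelian-by-finite \cite{Simonetta}. We use Newton polygons instead of derivatives. They determine a function only up to finitely many possibilities, but in a group this ambiguity costs only a finite index.

Section \ref{s:prelim} contains preliminaries and a convenient coding of the generic type. In Section \ref{s:large} we construct homomorphisms to algebraic subquotients. Here we apply \cite[Corollary 6.4]{HRK} in the residue field of a coarser valuation, using the theory of two valuations from \cite{HL}, and then return to ACVF by compactness. Section \ref{s:cont} proves the main estimate: the kernel of such a homomorphism moves all members of a definable family of germs only slightly. The proof uses the valuation that a generically stable type induces on polynomials, as in \cite{HL} and \cite{Hal}. In Section \ref{s:structure} we filter $G$ by how far its elements move a generic point, in the manner of ramification groups, and prove the theorem.

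\section{Preliminaries}\label{s:prelim}
We work in a monster model of $\mathrm{ACVF}^{eq}$, with value group $\Gamma$ and maximal ideal $\MM\subseteq\OO$. Definable means definable with parameters. The valuation of a tuple is the minimum of the valuations of its entries. Elements of $\OO/\alpha\OO$ have valuations in $[0,\alpha]$, with $\val(0)=\alpha$. For $\gamma\geq0$ and $s>0$ we write $\gamma\ll s$ if $n\gamma<s$ for all $n\in\mathbb{N}$.

\subsection{Generically Stable Types and Groups}
For the first two parts of the following see \cite[Chapter 2]{Simon}. For the third see \cite{ACP} and \cite[Theorem 6.3]{HHM2}.

\begin{fact}\label{F:gs}
Let $q$ be a generically stable type in an NIP theory, definable over a model $M$.
\begin{enumerate}
\item If $M\subseteq B$, $x\models q|B$, and $y$ realizes the restriction to $Bx$ of an $M$-invariant type, then $x\models q|By$.
\item For every formula $\varphi(x,y)$ there is $w\in\mathbb{N}$ such that, if $(x_i)$ is a Morley sequence of $q$ over $M$ and $\varphi(x,b)\in q$, then $\varphi(x_i,b)$ fails for at most $w$ indices.
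\item If $e$ codes the $q$-germ of a definable function, then some $Me$-definable function has this germ.
\end{enumerate}
\end{fact}

In ACVF, a definable type is generically stable if and only if it is orthogonal to $\Gamma$, if and only if it is stably dominated \cite[Proposition 2.9.1]{HL}. Over a model $M$, domination says that if $x\models q|M$, $M\subseteq B$, and $k\cap\dcl(Mx)$ is algebraically independent from $k\cap\dcl(B)$ over $k_M$, then $x\models q|B$. Generic stability is preserved by products and pushforwards. It is also preserved when we adjoin to a realization $x$ an element algebraic over $Mx$, or a realization of an $Mx$-definable generically stable type \cite[Section 2.2]{HRK}.

\begin{fact}\label{F:nip}
In an NIP theory:
\begin{enumerate}
\item The intersection of a uniformly definable family of subgroups of bounded finite index has finite index (Baldwin--Saxl, see \cite[Chapter 2]{Simon}).
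\item Every definable abelian group, being amenable, carries a global type all of whose translates are invariant over one small model \cite[Section 5]{HP}.
\end{enumerate}
\end{fact}

The next fact follows from \cite[Proposition 12.1]{HHM2}, applied over a maximally complete model, and the theory of elementary divisors.

\begin{fact}\label{F:basis}
Let $v:\K^N\to\Gamma\cup\{\infty\}$ be definable, with $v(\lambda c)=\val(\lambda)+v(c)$ and $v(c+c')\geq\min\{v(c),v(c')\}$. There are a basis $e_1,\dots,e_N$ of $\OO^N$ and uniquely determined $\gamma_1\leq\dots\leq\gamma_N\leq\infty$ such that
\[v\Big(\sum c_ie_i\Big)=\min_i\{\val(c_i)+\gamma_i\}.\]
\end{fact}

A definable group $G$ is \emph{connected generically stable} if it carries a generically stable type $p$ with $gp=p$ for all $g\in G$. Such a type is unique and is invariant under right translations and inversion \cite[Section 3]{HRK}. Hence $G$ has no proper definable subgroup of finite index, and $G=X\cdot X$ for every $X\in p$.

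A definable set is \emph{boundedly imaginary} if no definable function maps it onto an unbounded subset of $\Gamma$. An infinite definable subset of $\K$ contains a ball, so every definable function from a boundedly imaginary set to $\K^n$ has finite image.

\begin{fact}\cite[Corollary 6.4]{HRK}\label{F:HRK}
Every connected generically stable group admits a definable homomorphism to an algebraic group over $\K$ with boundedly imaginary kernel.
\end{fact}

From now on $G$ is a connected generically stable group with generic type $p$. We fix a model $M$ over which they are defined. Taking $M$ of finite transcendence degree, we may assume that $\Gamma_M$ has finitely many convex subgroups. A \emph{germ} is the $p$-germ of a definable function. The group $G$ acts on germs on the right, by $f^g(x)=f(g\cdot x)$. By orthogonality to $\Gamma$, a germ $f$ with values in $(\OO/\alpha\OO)^n$ has a well defined valuation $\val(f)\in[0,\alpha]$, and $\val(f^g)=\val(f)$.

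\subsection{Coding the Generic Type}\label{ss:coding}
By elimination of imaginaries \cite{HHM1}, after taking direct sums, $x\models p|M$ is interdefinable over $M$ with a triple $(a(x),\Lambda(x),\tau(x))$. Here $a(x)$ is a tuple from $\K$, $\Lambda(x)$ is an $\OO$-lattice in $\K^n$, and $\tau(x)\in\Lambda(x)/\MM\Lambda(x)$. After scaling by an element of $M$ we may assume that $\Lambda(x)\subseteq\OO^n$.

Let $r_x$ be the type of $(a(x),u)$, where $u$ is obtained from a basis of $\Lambda(x)$ by a generic element of $\GL_n(\OO)$. It does not depend on the basis, so it is a generically stable type definable over $Mx$, uniformly in $x$. Choosing first $x\models p$ and then $\tilde x\models r_x$ defines a generically stable type $\tilde p$ of the field tuple $\tilde x$. If $\xi\in k^n$ is the tuple of coordinates of $\tau(x)$ in the basis $u$, then
\begin{equation}\label{E:code}
x\in\dcl(M,\tilde x,\xi).
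\end{equation}

\begin{lemma}\label{L:lift}
The type $p$ is the image of an $M$-definable generically stable type of a field tuple under an $M$-definable function.
\end{lemma}
\begin{proof}
Adjoin lifts of $\xi_1,\dots,\xi_n$ to $M(\tilde x)$, one at a time. If $\xi_i$ is algebraic over the residue field of the field obtained so far, choose a lift algebraic over that field. Otherwise every lift is generic in $\OO$ over it. Both steps preserve generic stability. Now use \eqref{E:code}.
\end{proof}

\begin{lemma}\label{L:layers}
There are an $M$-definable set $X\in p$ and successively finer $M$-definable equivalence relations $\sim_0,\dots,\sim_l$ on $X$ with the following properties.
\begin{enumerate}
\item $x\sim_0x'$ if and only if $a(x)=a(x')$, and $\sim_l$ is equality.
\item For $1\leq j\leq l$ there is an $M$-definable function $d_j$ on the pairs $x\sim_{j-1}x'$, with values in a group $W_j$ of the form $k$ or $\OO/\alpha\OO$, such that
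\[d_j(x,x'')=d_j(x,x')+d_j(x',x''),\qquad d_j(x,x')=0\iff x\sim_jx'.\]
\end{enumerate}
\end{lemma}
\begin{proof}
View $\K^i$ as the span of the first $i$ coordinate vectors and put $\Lambda_i=\Lambda(x)\cap\K^i$. By orthogonality to $\Gamma$, on some $X\in p$ the $i$-th coordinates of the elements of $\Lambda_i$ form a fixed ideal $c_i\OO$, with $c_i\in M$. Given $\Lambda_{h-1}$, the lattice $\Lambda_h$ is determined by the class modulo $\Lambda_{h-1}$ of a vector $w_h\in\OO^{h-1}$ with $(w_h,c_h)\in\Lambda_h$.

For $h=2,\dots,n$ in turn, and for $i=h-1,\dots,1$, refine the relation by requiring the vectors $w_h$ to agree modulo $\Lambda_{h-1}+\OO^{i-1}$. Before this step they agree modulo $\Lambda_{h-1}+\OO^i$, so the step is measured by their difference in
\[(\Lambda_{h-1}+\OO^i)/(\Lambda_{h-1}+\OO^{i-1})\cong\OO/c_i\OO.\]
We omit the step if $c_i$ is a unit. Once the lattices agree, compare the values of $\tau$ along the flag given by the images of the $\Lambda_i$ in $\Lambda/\MM\Lambda$. Its successive quotients are $c_i\OO/c_i\MM\cong k$.
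\end{proof}

\subsection{Algebraic Groups over Residue Fields}
A connected algebraic group over an algebraically closed field has a linear representation whose kernel, on points, is its center \cite{Ros}. We fix one and denote it by $\Ad$.

\begin{lemma}\label{L:alg}
Let $A$ be the valuation ring of an algebraically closed valued field, $\kappa$ its residue field and $\bG$ a connected algebraic group over $\kappa$. There are a smooth separated group scheme $\GG$ of finite type over $A$, with connected special fibre, and a homomorphism $\bG\to\GG_\kappa$ with finite kernel on points.
\end{lemma}
\begin{proof}
In equal characteristic $A$ contains a field of representatives, and we base change $\bG$ along it.

In mixed characteristic, let $\mathbf{L}$ be the largest connected affine subgroup of $\bG$. There is a central semi-abelian subgroup $\mathbf{S}$ with $\bG/\mathbf{S}$ affine \cite{Ros,Brion}. Let $\mathbf{D}$ be the product of the derived group and the unipotent radical of $\mathbf{L}$. Then $\bG/\mathbf{D}$ is semi-abelian. The identity component of $\mathbf{S}\cap\mathbf{D}$ is a central torus of $\mathbf{D}$, hence trivial. So $\bG$ maps with finite kernel to some $\GL_n\times\bG/\mathbf{D}$, and it remains to lift a semi-abelian variety.

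By Norman and Oort \cite{NO}, every polarized abelian variety lifts to characteristic zero. Thus, after adding a level structure, its moduli point lies on the closure of the generic fibre of the moduli scheme. This closure is flat and of finite type over $A$, so the point lifts to $A$. An extension by a torus is given by finitely many points of the dual abelian variety, and these lift by Hensel's lemma.
\end{proof}

\section{Large Subgroups}\label{s:large}
\subsection{Germs with Values in a Field}

\begin{definition}
A definable homomorphism $\rho$ from $G$ to an algebraic subquotient is \emph{admissible} if there are a standard ring $R$ and a definable homomorphism $\sigma:G\to\GL_n(R)$ with $[\ker\sigma,G]\subseteq\ker\rho$. A definable subgroup of $G$ is \emph{large} if it contains a finite index subgroup of the kernel of an admissible homomorphism.
\end{definition}

Our aim is to find a large nilpotent subgroup.

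\begin{lemma}\label{L:large}
\begin{enumerate}
\item A finite intersection of large subgroups is large.
\item Let $H$ be large and let $\FF$ be a definable family of germs whose $H$-orbits have bounded finite size. Then the pointwise stabilizer of $\FF$ is large.
\item Every large subgroup contains a large normal subgroup.
\item Every large subgroup of $G\times G$ contains $U\times U$ for some large $U\leq G$.
\end{enumerate}
\end{lemma}
\begin{proof}
A product of admissible homomorphisms is admissible, which gives (1). Part (2) is Fact \ref{F:nip}(1). For (3), apply the same fact to the conjugates of $H\cap\ker\rho$, which all have the same finite index in $\ker\rho$. For (4), restrict $\rho$ and $\sigma$ to the two factors and use (1).
\end{proof}

We will need the next lemma in an expansion of ACVF as well.

\begin{lemma}\label{L:field}
Work in an NIP expansion of $\mathrm{ACVF}$ in which $G$ is still connected generically stable, with generic type $p$. Let $\kappa$ be a stably embedded algebraically closed field whose induced structure is that of a pure field or a pure valued field. For every germ $y$ with values in $\kappa^n$ there are a connected algebraic group $\bG$ over $\kappa$ and a definable homomorphism $\psi:G\to\bG(\kappa)$ such that the orbit of $y$ under $\ker\psi$ is finite.
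\end{lemma}
\begin{proof}
Represent $y$ by a total function. For $g\in G$ let $y_g$ be the $p\otimes p$-germ of $(x,z)\mapsto y(xgz)$. By invariance of $p$, the set $N=\{g:y_g=y_1\}$ is a definable normal subgroup, and $y_g=y_{g'}$ if and only if $gN=g'N$. By Fact \ref{F:gs}(2), $gN$ is determined by the values $y(x_igz_i)$ on a fixed, sufficiently long, finite Morley sequence of $p\otimes p$. So $G/N$ is a definable image of a subset of a power of $\kappa$, and is therefore definably isomorphic to a group interpretable in $\kappa$. This group is connected generically stable.

We obtain a definable homomorphism from $G/N$ to some $\bG(\kappa)$ whose kernel $Z$ has no definable function to $\kappa^n$ with infinite image. In the valued case this is Fact \ref{F:HRK}. In the pure case $G/N$ is algebraic and we take $Z=1$. Replacing $\bG$ by the Zariski closure of the image, we may assume it is connected. Let $\psi$ be the composite homomorphism on $G$.

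Let $g,x,z$ be independent realizations of $p$ over a model $M'$ of definition. By Fact \ref{F:gs}(3), $y(xgz)\in\dcl(M',x,z,gN)$. Since $xgz\models p|M'xz$ and $gN$ is definable from $x$, $z$ and $xgzN$, the germ $y$ is represented by a function $b\mapsto F(bN)$ with $F$ definable. For fixed $b$, the function $F$ takes finitely many values on the coset $Z\cdot bN$. Given $g_1,g_2,\ldots\in\ker\psi$, take $b$ generic over all of them. Then only finitely many of the values $y(g_ib)$ are distinct, and so only finitely many of the germs $y^{g_i}$ are distinct.
\end{proof}

\begin{proposition}\label{P:fields}
\begin{enumerate}
\item The stabilizer of a germ with values in $\K^n$ or $k^n$ is large.
\item The pointwise stabilizer of a definable family $\FF$ of germs with values in $k$ is large.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Apply Lemma \ref{L:field} in ACVF. If $\kappa=\K$ then $\psi$ is admissible, as witnessed by $\Ad\circ\psi$. If $\kappa=k$, compose $\psi$ with the map of Lemma \ref{L:alg}, which keeps the orbit finite. The new target is the quotient of $\GG(\OO)$ by the kernel of reduction, hence an algebraic subquotient, and again $\Ad$ witnesses admissibility.

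(2) By Lemma \ref{L:lift}, for $x\models p|M$ the field $k\cap\dcl(Mx)$ has finite transcendence degree over $k_M$. Let $y(x)$ be a transcendence basis. Let $f\in\FF$ be defined over a model $M'\supseteq M$, let $x\models p|M'$, and put $c=f(x)$. If $c$ were transcendental over $k_{M'}(y(x))$, then $x\models p|M'c$ by domination. The germ $f$ would then be constant and so $c\in k_{M'}$, a contradiction. Hence $f(x)$ is algebraic over $k_{M'}(y(x))$, of degree bounded independently of $f$ by compactness. The orbits of the members of $\FF$ under the stabilizer of $y$ are therefore bounded. Conclude by (1) and Lemma \ref{L:large}(2).
\end{proof}

\subsection{Germs with Values in $\OO/\delta\OO$}\label{ss:coarse}
Let $T_2$ be the theory of algebraically closed fields with two valuation rings $\OO\subsetneq\OO'\subsetneq\K$. Let $\nn$ be the maximal ideal of $\OO'$ and $\kappa=\OO'/\nn$. Let $\Delta$ be the convex subgroup of $\Gamma$ formed by the values of the units of $\OO'$. The theory $T_2$ eliminates quantifiers in the language with the two divisibility relations. The field $\kappa$ is stably embedded, and its induced structure is that of a valued field with valuation ring $\OO/\nn$ \cite[Section 9.3]{HL}. Since $\Delta$ is externally definable in ACVF, $T_2$ is NIP by Shelah's theorem \cite[Chapter 3]{Simon}.

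Suppose that $M$ has been expanded to a model of $T_2$, and work in a monster model of $T_2$ extending it. We make two observations.

First, a generically stable ACVF-type of a field tuple adds no values to $\Gamma$. By quantifier elimination it determines a complete $T_2$-type, which is definable and commutes with itself. By Lemma \ref{L:lift} the same holds for $p$. Thus $G$ is connected generically stable in $T_2$.

Second, $\Delta$ has no largest element, so o-minimality gives:
\begin{itemize}
\item[$(*)$] If a subset of $\Gamma\cup\{\infty\}$ is ACVF-definable over $M$ and lies above $\Delta$, then it is bounded below by some $\epsilon\in\Gamma_M$ with $\epsilon>\Delta$.
\end{itemize}

\begin{lemma}\label{L:spread}
Let $\GG$ be a smooth separated group scheme of finite type over $\OO'(M)$ and $\psi:G\to\GG(\kappa)$ a homomorphism that is $T_2$-definable over $M$. Let $S\subseteq\ker\psi$ be ACVF-definable over $M$. There is a homomorphism $\rho$ from $G$ to an algebraic subquotient, ACVF-definable over $M$, with
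\[S\subseteq\ker\rho\subseteq\ker\psi.\]
If $\GG=\GL_n$ and $\psi(G)\subseteq\GL_n(\OO/\nn)$, the target of $\rho$ can be taken to be some $\GL_n(\OO/\epsilon\OO)$.
\end{lemma}
\begin{proof}
Write $h\mapsto\bar h$ for the reduction $\GG(\OO')\to\GG(\kappa)$ and $\GG(\nn)$ for its kernel. Embed an affine neighborhood of the identity section in an affine space over $\OO'(M)$, with the identity at the origin. For $\epsilon>\Delta$ let $B_\epsilon$ be the set of points of this neighborhood with all coordinates in $\epsilon\OO$. It is ACVF-definable. It is also a subgroup. Indeed, put $I=\epsilon\OO'$. On the kernel of reduction modulo $I$ the coordinates are additive modulo $I^2$, and $I^2\subseteq\epsilon\OO\subseteq I$. By $(*)$, every subset of $\GG(\nn)$ that is ACVF-definable over $M$ lies in some $B_\epsilon$ with $\epsilon\in\Gamma_M$.

Let $x\models p|M$ be the image of a field tuple $b$ as in Lemma \ref{L:lift}. The field $M(b)^{alg}$ is a model of $T_2$, so by Hensel's lemma $\psi(x)=\bar h$ for some $h\in\GG(\OO')$ with coordinates in this field. Its value group is $\Gamma_M$, so the ACVF-type of $(b,h)$ over $M$ determines its $T_2$-type. By compactness, $(x,h)$ belongs to a set $Y_0$, ACVF-definable over $M$, which is contained in the group
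\[\{(g,h)\in G\times\GG(\OO'):\psi(g)=\bar h\}.\]
The set $Y=Y_0\cdot Y_0$ lies in the same group and projects onto $G$. Let $Y'$ be its projection to $\GG(\OO')$.

Let $D$ consist of the elements $(h'')^{-1}hh'$ with $(g,h),(g',h'),(gg',h'')\in Y$, together with the elements $h$ such that $(g,h)\in Y$ for some $g\in S$. Then $D\subseteq\GG(\nn)$. Choose $\epsilon$ so that $B_\epsilon$ contains $D$ and all $h^{-1}Dh$ with $h\in Y'$, and put
\[B=\bigcap_{h\in Y'}hB_\epsilon h^{-1}.\]
Thus $D\subseteq B\subseteq\GG(\nn)$. For $h,h',h''$ as above, $hh'$ and $h''$ conjugate $B_\epsilon$ to the same group. As $(g',h')$ varies, every element of $Y'$ occurs as $h''$. Hence every $h\in Y'$ normalizes $B$. Since $D\subseteq B$, setting $\rho(g)=hB$ for $(g,h)\in Y$ gives a well defined homomorphism from $G$ to the quotient of the normalizer of $B$ by $B$. Its kernel is as required.

In the last case $Y'\subseteq\GL_n(\OO)$, and we may take $B_\epsilon$ to be the usual congruence subgroup, so that $B=B_\epsilon$.
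\end{proof}

We now return to ACVF.

\begin{proposition}\label{P:top}
Let $\delta\in\Gamma_M$ be positive and let $y$ be an $M$-definable germ with values in $(\OO/\delta\OO)^N$. For some integer $n\geq1$, the subgroup $\{g:\val(y^g-y)\geq\delta/n\}$ is large.
\end{proposition}
\begin{proof}
The conclusion does not involve $M$, so we may enlarge $M$ and assume that $\Delta_M=\{\gamma\in\Gamma_M:|\gamma|\ll\delta\}$ is non-zero. Expand $M$ to a model of $T_2$ by the corresponding coarsening. As $\delta\OO\subseteq\nn$, the germ $y$ reduces to a germ $\bar y$ with values in $\kappa^N$. Lemmas \ref{L:field} and \ref{L:alg} give $\GG$ and $\psi:G\to\GG(\kappa)$ such that the orbit of $\bar y$ under $\ker\psi$ has a finite size $m$. Since $M$ is a model, they can be chosen over $M$.

The matrix entries of $\Ad\psi(x)$ have constant valuations on $p$, so they are bounded on some $X\in p$. As $G=X\cdot X$, the group $\Ad\psi(G)$ is bounded. Apply Fact \ref{F:basis}, in $\kappa$, to the invariant valuation $c\mapsto\inf_g\val(\Ad\psi(g)c)$. It shows that after a change of basis $\Ad\psi$ takes values in $\GL_e(\OO/\nn)$, where $e$ is the degree of $\Ad$. By Lemma \ref{L:spread} there is an ACVF-definable representation $\sigma$ over some $\OO/\epsilon_0\OO$ with $\ker\sigma\subseteq\ker(\Ad\circ\psi)$. The set $S$ of commutators $[g,g']$ with $g\in\ker\sigma$ and $g'\in G$ lies in $\ker\psi$. Applying Lemma \ref{L:spread} to $\psi$ and $S$ gives an admissible $\rho$ with $\ker\rho\subseteq\ker\psi$.

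The set
\[\Big\{\max_{i<j}\val(y^{g_i}-y^{g_j}):g_0,\dots,g_m\in\ker\rho\Big\}\]
is ACVF-definable over $M$ and lies above $\Delta$. By $(*)$ it is bounded below by an element of $\Gamma_M$ above $\Delta_M$, and hence by some $\delta/n$. So the orbit under $\ker\rho$ of $y$ modulo $(\delta/n)\OO$ has at most $m$ elements.
\end{proof}

\section{Families of Germs}\label{s:cont}
\subsection{The Main Estimate}
Proposition \ref{P:top} concerns a single germ, and only its first few digits. We now obtain an estimate that is uniform in a family and reaches almost to the last digit.

\begin{proposition}\label{P:estimate}
Let $\alpha,s\in\Gamma_M$ be positive and let $\FF$ be an $M$-definable family of germs with values in $\OO/\alpha\OO$. There are a large subgroup $H$, an integer $n\geq1$ and $\gamma\in\Gamma_M$ with $0\leq\gamma\ll s$, such that
\[\val(f^h-f)\geq\min\{\val(f)+s/n,\ \alpha-\gamma\}\qquad(f\in\FF,\ h\in H).\]
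\end{proposition}
\begin{proof}
Let $\FF'$ be the family of germs $c^{-1}f$, where $0\neq f\in\FF$ and $\val(c)=\val(f)$. Each $f\in\FF'$ takes values in some $\OO/\lambda_f\OO$, and we view these values as closed balls in $\OO$. We use $r_x$ and $\tilde p$ from Section \ref{ss:coding}.

\begin{claim}\label{cl:poly}
There is $d\geq1$ such that for each $f\in\FF'$ there is a polynomial $P(X,T)$ of degree at most $d$ with the following property. If $x\models p$ and $\tilde x\models r_x$ are generic over the parameters of $f$ and $P$, then $P(\tilde x,T)$ is non-zero and has a root in the ball $f(x)$.
\end{claim}
\begin{claimproof}
An infinite definable subset of $\OO/\lambda\OO$ contains the image of a strictly larger ball, and so has a definable function to $\Gamma$ with infinite image. Therefore every definable function from a power of $k$ to $\OO/\lambda\OO$ has finite image. If $f$ is defined over the model $M'$, then by \eqref{E:code} the ball $f(x)$ is algebraic over $M'\tilde x$. So it has a point in the model $M'(\tilde x)^{alg}$, and this gives $P$. For each $d$ the existence of $P$ is a definable condition on $f$, so compactness gives a uniform bound.
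\end{claimproof}

Consider the polynomials in $X$ of degree at most $d$, modulo those vanishing on $\tilde p$. By Fact \ref{F:basis} this space has a basis $P_1,\dots,P_N$ over $M$ such that the value of $\sum c_jP_j$ at $\tilde p$ has valuation $\min_j\val(c_j)$. For $x\models p|M$ and $c\in\K^N$ put
\[v_x(c)=\val\Big(\sum c_jP_j(\tilde x)\Big),\qquad\text{where }\tilde x\models r_x|Mxc.\]
This is definable, uniformly in $x$. Each $P_j(\tilde x)$ has valuation $0$, so $v_x\geq0$ on $\OO^N$.

\begin{claim}\label{cl:norm}
There are $\delta=s/n_0$, an element $\eta\in\Gamma_M$ with $0\leq\eta\ll s$, and an $M$-definable germ $y$ with values in a power of $\OO/\delta\OO$, with the following property. If $0<\epsilon\leq\delta$, $x,x'\models p|M$ and $\val(y(x)-y(x'))\geq\epsilon$, then
\[\big|\min\{v_x(c),\epsilon\}-\min\{v_{x'}(c),\epsilon\}\big|\leq\eta\qquad(c\in\OO^N).\]
\end{claim}
\begin{claimproof}
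Apply Fact \ref{F:basis} to $v_x$, obtaining $e_i$ and $\gamma_i\geq0$. By orthogonality to $\Gamma$, the $\gamma_i$ lie in $\Gamma_M\cup\{\infty\}$ and do not depend on $x$. Let $\gamma_1,\dots,\gamma_r$ be those that are $\ll s$, and put $\eta=\gamma_r$ (or $\eta=0$ if $r=0$). Choose $\delta=s/n_0$ with $\delta+\eta\leq\gamma_i$ for all $i>r$. Then
\[Z_x:=\{c\in\OO^N:v_x(c)\geq\delta+\eta\}+\delta\OO^N=\sum_{i>r}\OO e_i+\delta\OO^N.\]
The first description shows that $Z_x$ is definable over $Mx$. The second shows that its image in $(\OO/\delta\OO)^N$ is a free direct summand. This summand is the graph of a linear map on some set of $N-r$ coordinates, which we may choose independently of $x$. Let $y(x)$ be the matrix of this map.

For $c=\sum c_ie_i\in\OO^N$ put $u_x(c)=\min\{\epsilon,\val(c_1),\dots,\val(c_r)\}$. This is the largest $\beta\leq\epsilon$ with $c\in Z_x+\beta\OO^N$, so it depends only on $y(x)$ modulo $\epsilon\OO$. The claim follows because
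\[u_x(c)\leq\min\{v_x(c),\epsilon\}\leq u_x(c)+\eta.\qedhere\]
\end{claimproof}

By Proposition \ref{P:top} there is $\epsilon=\delta/n_1$ such that $H_0=\{h:\val(y^h-y)\geq\epsilon\}$ is large.

\begin{claim}\label{cl:orbit}
Let $f\in\FF'$ and $\lambda=\min\{\lambda_f,\epsilon/d\}$, and suppose that $\lambda>2\eta$. Then the $H_0$-orbit of $f$ modulo $(\lambda-2\eta)\OO$ has at most $d$ elements.
\end{claim}
\begin{claimproof}
Take $P$ from Claim \ref{cl:poly}. After discarding terms that vanish on $\tilde p$ and scaling, we may write $P=\sum_jQ_j(T)P_j(X)$, where $Q_j\in\OO[T]$ and some $Q_j$ has a unit coefficient. Let $M'\supseteq M$ be a model over which $f$ and $P$ are defined.

Let $x,x'\models p|M'$ with $\val(y(x)-y(x'))\geq\epsilon$, and let $z$ be a point of the ball $f(x')$. Let $c^{(i)}\in\OO^N$ be the coefficient of $T^i$ in $(Q_j(z+T))_j$. Put $\mu_i=v_x(c^{(i)})$ and $\mu'_i=v_{x'}(c^{(i)})$. These are the valuations of the coefficients of $P(\tilde x,z+T)$ and $P(\tilde x',z+T)$, for $\tilde x\models r_x|M'xz$ and $\tilde x'\models r_{x'}|M'x'z$. Since $\tilde x'\models\tilde p|M'$, the polynomial $P(\tilde x',T)$ has Gauss valuation $0$. Translation by $z\in\OO$ preserves this, so $\min_i\mu_i'=0$.

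Choose $i\geq1$ minimizing $\mu'_i+i\lambda$. The polynomial $P(\tilde x',z+T)$ has a root in $\lambda\OO$, so by its Newton polygon $\mu'_i+i\lambda\leq\mu'_0$. In particular $\mu'_0>0$, so $\mu'_j=0$ for some $j\geq1$. Thus
\[\mu'_i+i\lambda\leq\min\{\mu'_0,d\lambda\}\leq\min\{\mu_0',\epsilon\}.\]
It follows that $\mu'_i+\eta<\epsilon$. Claim \ref{cl:norm} now gives $\mu_i\leq\mu'_i+\eta$ and $\mu_0\geq\mu'_i+i\lambda-\eta$. Therefore
\[\mu_i+i(\lambda-2\eta)\leq\mu_i'+i\lambda-\eta\leq\mu_0.\]
By the Newton polygon again, $P(\tilde x,T)$ has a root in $z+(\lambda-2\eta)\OO$.

Now let $h_0,\dots,h_d\in H_0$, let $x\models p|M'h_0\dots h_d$, and choose $z_j\in f(h_jx)$. Take $\tilde x\models r_x|M'xz_0\dots z_d$. By the above, with $x'=h_jx$, each of the balls $z_j+(\lambda-2\eta)\OO$ contains a root of $P(\tilde x,T)$. There are at most $d$ roots, so two of these balls coincide.
\end{claimproof}

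By Lemma \ref{L:large}(2), some large subgroup $H$ fixes all the truncated germs of Claim \ref{cl:orbit}. Undoing the scaling, for $f\in\FF$ and $h\in H$ we get
\[\val(f^h-f)\geq\val(f)+\min\{\alpha-\val(f),\epsilon/d\}-2\eta.\]
In the cases not covered by Claim \ref{cl:orbit} this is trivial, because $\val(f^h-f)\geq\val(f)$. Since $\eta\ll s$, we may take $\gamma=2\eta$ and $n=2dn_0n_1$.
\end{proof}

\subsection{Removing the Error Term}

\begin{corollary}\label{C:windows}
Let $\alpha$ and $\FF$ be as in Proposition \ref{P:estimate}. There are a large subgroup $H$ and $0=\beta_0<\dots<\beta_m=\alpha$ in $\Gamma_M$ such that, for all $f\in\FF$, $h\in H$ and $i<m$,
\[\val(f)\geq\beta_i\implies\val(f^h-f)\geq\beta_{i+1}.\]
\end{corollary}
\begin{proof}
Suppose the sequence has been constructed up to $\beta<\alpha$. Apply Proposition \ref{P:estimate} with $s=\alpha-\beta$, and intersect $H$ with the large subgroup it provides. At most $n$ further steps, each of length at most $s/n$, bring us to $\alpha-\gamma$. If $\gamma>0$ we repeat this with $s=\gamma$. At each repetition the convex subgroup of $\Gamma_M$ generated by $s$ becomes strictly smaller, so the process stops.
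\end{proof}

\section{The Structure of Generically Stable Groups}\label{s:structure}
\subsection{Evaluating Germs}
We would like to embed a group of germs by evaluating its members at finitely many points. The difficulty is that no point is generic for all of them. The following lemma corrects the values by a translation. The same device extends generic homomorphisms in the Weil--Hrushovski group chunk theorem, and it appears in the self-correction argument of \cite{BLR}.

\begin{lemma}\label{L:evaluate}
Let $q$ be a generically stable type and $W$ a definable abelian group. Let $V$ be a definable group of $q$-germs of functions to $W$, under pointwise addition. Then $V$ embeds definably in $W^m$ for some $m$.
\end{lemma}
\begin{proof}
By Fact \ref{F:gs}(3) and compactness there is a definable function $A$ such that $A(g,\cdot)$ has germ $g$, for every $g\in V$. Let $r$ be a type on $V$ as in Fact \ref{F:nip}(2). Choose a model $M'$ over which everything is defined and all translates of $r$ are invariant. Fix $x\models q|M'$ and write $A(g)$ for $A(g,x)$.

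Call a tuple $b$ \emph{free} if $x\models q|M'b$. This is a type-definable condition on $b$. If the pair $(b,b')\in V^2$ is free then $A(b+b')=A(b)+A(b')$. By Fact \ref{F:gs}(1), if $b$ is free and $b'$ realizes a translate of $r$ over $M'xb$, then $(b,b')$ is free.

For $g\in V$ choose $b$ such that $b$ and $g+b$ are each free, for instance $b\models r|M'xg$. Put
\[\phi_x(g)=A(g+b)-A(b).\]
This does not depend on $b$. Indeed, let $b'\models r|M'xgb$. The pairs $(g+b,b')$ and $(b,g+b')$ are free, so
\[A(g+b)+A(b')=A(g+b+b')=A(b)+A(g+b'),\]
and one $b'$ serves for any two choices of $b$.

Taking $b\models r|M'xgg'$, the elements $b$, $g'+b$ and $g+g'+b$ are each free, which gives $\phi_x(g+g')=\phi_x(g)+\phi_x(g')$. The graph of $\phi_x$ is a projection of a type-definable set, and $\phi_x$ is total. So it is definable over $M'x$, by one formula for all $x\models q|M'$. If $g$ is free, the choice $b=0$ shows that $\phi_x(g)=A(g,x)$.

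Hence, for every $g\neq0$, the formula $\phi_x(g)\neq0$ belongs to $q(x)$. By Fact \ref{F:gs}(2), if $x_1,\dots,x_m$ is a sufficiently long Morley sequence of $q$ over $M'$, then $(\phi_{x_1},\dots,\phi_{x_m})$ is injective.
\end{proof}

\subsection{The Main Theorem}

\begin{theorem}\label{T:main}
Let $G$ be a connected generically stable definable group. There are definable normal subgroups
$1=U_t\leq\dots\leq U_0=U\leq U'$ of $G$ such that:
\begin{enumerate}
\item $G/U'$ is an algebraic subquotient, and $U'/U$ is finite and central in $G/U$;
\item $[U,U_i]\subseteq U_{i+1}$ for $i<t$, so $U$ is nilpotent;
\item each $U_i/U_{i+1}$ embeds definably in a group $k^m$ or $(\OO/\alpha\OO)^m$;
\item there are a standard ring $R$ and a definable homomorphism $\sigma:G\to\GL_n(R)$ with $[\ker\sigma,G]\subseteq U'$. In particular $\ker\sigma$ is solvable.
\end{enumerate}
\end{theorem}
\begin{proof}
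Take $\sim_j$, $d_j$ and $W_j$ from Lemma \ref{L:layers}, and put
\[N_j=\{g\in G:x^{-1}gz\sim_jx^{-1}z\text{ for }(x,z)\models(p\otimes p)|Mg\}.\]
By invariance of $p$ these are $M$-definable normal subgroups, and $N_l=1$. Since $x^{-1}gz=(x^{-1}gx)(x^{-1}z)$, the group $N_0$ contains every element all of whose conjugates fix the germ $a$. So $N_0$ is large, by Proposition \ref{P:fields}(1) and Lemma \ref{L:large}(3).

The group $G\times G$ is connected generically stable, with generic type $p\otimes p$. For $j\geq1$ and $g\in N_{j-1}$, let $A_j(g)$ be the $p\otimes p$-germ of
\[(x,z)\mapsto d_j(x^{-1}gz,\,x^{-1}z)\in W_j.\]
It vanishes exactly when $g\in N_j$. For $g,g'\in N_{j-1}$ and $h\in G$ we have
\begin{equation}\label{E:cocycle}
A_j(gg')=A_j(g)^{(1,g')}+A_j(g'),\qquad A_j(h^{-1}gh)=A_j(g)^{(h,h)}.
\end{equation}

Apply the results above to $G\times G$ and the family $\{A_j(g):g\in N_{j-1}\}$, using Corollary \ref{C:windows} if $W_j=\OO/\alpha\OO$ and Proposition \ref{P:fields}(2) if $W_j=k$. We get a large subgroup $H_j\leq G\times G$ and a finite chain
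\[W_j=W_{j,0}\supseteq W_{j,1}\supseteq\dots\supseteq W_{j,m_j}=0,\]
whose successive quotients have the form $k$ or $\OO/\beta\OO$, such that:
\begin{itemize}
\item[$(**)$] if $A_j(g)$ takes values in $W_{j,i}$, then its reduction modulo $W_{j,i+1}$ is fixed by $H_j$.
\end{itemize}

By Lemma \ref{L:large} there is a large normal subgroup $U\leq N_0$ with $U\times U\subseteq H_j$ for all $j$. Let $\rho$ be an admissible homomorphism witnessing that $U$ is large, and put $U'=\ker\rho$. Replacing $U$ by $U\cap U'$, we may assume that $U$ has finite index in $U'$. Since $G$ is connected, it centralizes the finite group $U'/U$. This proves (1).

Put
\[U_{j,i}=\{g\in U\cap N_{j-1}:A_j(g)\text{ takes values in }W_{j,i}\}.\]
By \eqref{E:cocycle} these are definable normal subgroups of $G$. We have $U_{j,0}=U\cap N_{j-1}$ and $U_{j,m_j}=U\cap N_j$, so together they form a finite series from $U$ to $1$. By \eqref{E:cocycle} and $(**)$, the map
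\[g\mapsto A_j(g)\bmod W_{j,i+1}\]
is a homomorphism on $U_{j,i}$, and it is invariant under conjugation by $U$. Its kernel is $U_{j,i+1}$. Hence $[U,U_{j,i}]\subseteq U_{j,i+1}$, which proves (2). The image is a definable group of germs with values in $W_{j,i}/W_{j,i+1}$, so Lemma \ref{L:evaluate} proves (3).

Finally, take $\sigma$ from the definition of admissibility of $\rho$. Then $[\ker\sigma,G]\subseteq U'$, and $U'$ is solvable by (1) and (2). This proves (4).
\end{proof}

\begin{remark}
The rings $\OO/\alpha\OO$ cannot be omitted from (4). The kernel of $\SL_3(\OO/\alpha\OO)\to\SL_3(k)$ is not solvable, since it contains congruence subgroups of arbitrarily small positive level, and it is killed by every definable representation over $\K$ or $k$.
\end{remark}

\subsection{Consequences}

\begin{corollary}\label{C:tower}
Let $H$ be a definable quotient of a definable subgroup of a connected generically stable group. Then $H$ has a finite series of definable normal subgroups whose factors are algebraic subquotients. This applies in particular to the boundedly imaginary kernel in Fact \ref{F:HRK}.
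\end{corollary}
\begin{proof}
Finite groups, $k^m=\OO^m/\MM^m$ and $(\OO/\alpha\OO)^m$ are algebraic subquotients. The class of algebraic subquotients is closed under definable subgroups and quotients. So the series of Theorem \ref{T:main} induces the required series on $H$.
\end{proof}

The next corollary is a counterpart of the main result of \cite{HHP2}, for generically stable groups and in every characteristic.

\begin{corollary}\label{C:semisimple}
A connected generically stable group with no non-trivial definable abelian normal subgroup embeds definably in some $\GL_n(\K)\times\GL_n(k)$.
\end{corollary}
\begin{proof}
The center of $U$ is trivial, so $U=1$. Then $U'$ is central, hence trivial, and likewise $\ker\sigma$ is trivial.

Write $\sigma=(\sigma_1,\sigma')$, where $\sigma_1$ is a component with values in $\GL_n(\OO/\alpha\OO)$. For $0<\beta\leq\alpha$ let $K_\beta$ be the group of $g\in\ker\sigma'$ with $\sigma_1(g)\equiv1$ modulo $\beta\OO$. Then $K_\alpha=1$ and $K_{\beta/2}/K_\beta$ is abelian. So the definable set $\{\beta:K_\beta=1\}$ is closed under halving, and by o-minimality its infimum is $0$. Thus every $K_\beta$ is trivial, and $\sigma$ stays faithful when $\sigma_1$ is reduced modulo $\MM$. Do this for each such component, and then form block diagonal matrices.
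\end{proof}

\begin{corollary}\label{C:tits}
A finitely generated subgroup of a connected generically stable group is virtually solvable or contains a non-abelian free group.
\end{corollary}
\begin{proof}
Its image under $\sigma$ lies in $\GL_n(R_0)$ for a finitely generated ring $R_0$. The nilradical of $R_0$ is nilpotent, and the reduced quotient embeds in a finite product of fields. So the group maps, with solvable kernel, to a finite product of linear groups over fields. Apply Tits' theorem \cite{Tits} to each factor.
\end{proof}

\end{document}
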